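\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{{\scshape Theorem}}[section]
\newtheorem{lemma}[theorem]{{\scshape Lemma}}
\newtheorem{corollary}[theorem]{{\scshape Corollary}}
\newtheorem{proposition}[theorem]{{\scshape Proposition}}
\newtheorem{example}[theorem]{{\scshape Example}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}
\title{Identities and solvability of the additive and the multiplicative groups of a two-sided skew brace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all identities which hold in the additive group of every two-sided skew brace whose multiplicative group is nilpotent of class at most $k$. They are exactly the identities common to all metabelian groups and all nilpotent groups of class at most $2\lceil k/2\rceil+1$. In particular, the derived length of such an additive group is at most $\lceil\log_2(k+2)\rceil$, and for every $k$ this bound is attained by a finite skew brace. We also prove that a two-sided skew brace with finitely generated solvable additive group has solvable multiplicative group. These results strengthen theorems of Nasybullov and Trappeniers.
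\end{abstract}

\section{Introduction}
A set $A$ with two group structures $A_\oplus=(A,\oplus)$ and $A_\odot=(A,\odot)$ is \textit{a skew brace} if
\begin{equation}\label{left}
a\odot(b\oplus c)=(a\odot b)\ominus a\oplus(a\odot c)
\end{equation}
for all $a,b,c\in A$, where $\ominus a$ is the inverse of $a$ in $A_\oplus$. The groups $A_\oplus$ and $A_\odot$ are \textit{the additive} and \textit{the multiplicative} groups of $A$. If in addition
\begin{equation}\label{right}
(a\oplus b)\odot c=(a\odot c)\ominus c\oplus(b\odot c)
\end{equation}
for all $a,b,c\in A$, then $A$ is \textit{two-sided}.

Skew braces come from the theory of set-theoretic solutions of the Yang--Baxter equation. Rump \cite{Rum} defined them for abelian $A_\oplus$, and Guarnieri and Vendramin \cite{GuaVen} defined them in general. A two-sided skew brace with abelian additive group is the same thing as a radical ring, and $A_\odot$ is then the adjoint group of this ring \cite{Rum}.

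The Kourovka notebook \cite[Problem 19.90]{kt} raises two questions about the influence of the groups $A_\oplus$, $A_\odot$ on each other.
\begin{enumerate}
\item Does solvability of $A_\oplus$ force solvability of $A_\odot$?
\item Does nilpotency of $A_\odot$ force solvability of $A_\oplus$?
\end{enumerate}
For arbitrary skew braces both answers are negative. For the first question an infinite counterexample is given in \cite{Nas} and a finite one in \cite{DFT}. For the second one Li, Nasybullov and Gong \cite{LNG} found a counterexample with $A_\odot$ of class $2$. For two-sided skew braces Nasybullov obtained the following positive results \cite[Theorems 4.3 and 4.6]{Nas}.

\begin{theorem}\label{nas1}
Let $A$ be a two-sided skew brace. If $A_\oplus$ is finite solvable or finitely generated nilpotent, then $A_\odot$ is solvable. If $A_\oplus$ is finitely generated and residually nilpotent (residually finite), then $A_\odot$ is residually solvable (residually finite).
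\end{theorem}

\begin{theorem}\label{nas2}
Let $A$ be a two-sided skew brace with $A_\odot$ nilpotent of class $k$. Then the derived length of $A_\oplus$ is at most $2k$.
\end{theorem}

The strongest refinements known to us are due to Trappeniers \cite{Tra}. He answered the first question positively for two-sided $A$ with polycyclic $A_\oplus$ \cite[Theorem 4.20]{Tra}. He also proved that if $A$ is two-sided and $A_\odot$ has derived length $n$, then $A_\oplus$ has derived length at most $n+1$ \cite[Theorem 4.11]{Tra}. This replaces $2k$ in Theorem \ref{nas2} by $\lfloor\log_2k\rfloor+2$. Under the hypothesis of Theorem \ref{nas2} he showed moreover that $A_\oplus$ is abelian-by-nilpotent and that its commutator subgroup has class at most $k+1$ \cite[Lemma 4.13, Theorem 4.14]{Tra}. Finite quotients of $A_\odot$ for two-sided $A$ with arbitrary solvable $A_\oplus$ are considered by Damele \cite{Dam}.

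In this paper we bring Theorem \ref{nas2} to its final form as far as identities are concerned. We prove that the additive groups of two-sided skew braces with $A_\odot$ nilpotent of class at most $k$ generate the same variety as the metabelian groups together with the nilpotent groups of class at most $2\lceil k/2\rceil+1$ (Theorem \ref{main}). It follows that the largest possible derived length of $A_\oplus$ is exactly $\lceil\log_2(k+2)\rceil$, and the largest possible nilpotency class of its commutator subgroup is exactly $\lceil k/2\rceil$ (Corollary \ref{length}). We also strengthen Theorem \ref{nas1}: if $A$ is two-sided and $A_\oplus$ is finitely generated, then each of the properties ``solvable'', ``residually solvable'', ``residually nilpotent'' passes from $A_\oplus$ to $A_\odot$ (Theorem \ref{fg}).

\section{Definitions and known results}
Throughout, $A$ is a two-sided skew brace, $G=A_\oplus$, $\Gamma=A_\odot$, and $1$ is the common unit of these groups. We write $ab$ for $a\odot b$, and products are evaluated before $\oplus$. We put
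$$a^g=g^{-1}ag,\qquad [a,b]_\odot=a^{-1}b^{-1}ab,\qquad [a,b]_\oplus=\ominus a\ominus b\oplus a\oplus b.$$
Longer commutators are left-normed. The terms of the lower and the upper central series of a group are denoted by $\gamma_i$ and $Z_i$. For a subgroup $M$ of $G$ we write $M'=[M,M]_\oplus$.

By (\ref{left}) and (\ref{right}),
\begin{equation}\label{heap}
g(a\ominus b\oplus c)=ga\ominus gb\oplus gc,\qquad (a\ominus b\oplus c)g=ag\ominus bg\oplus cg.
\end{equation}
The maps
$$\lambda_a(x)=\ominus a\oplus ax,\qquad \mu_a(x)=ax\ominus a,\qquad \rho_a(x)=xa\ominus a$$
are automorphisms of $G$, and $\lambda,\mu:\Gamma\to{\rm Aut}(G)$ are homomorphisms. \textit{An ideal} is a $\lambda$-invariant subset which is a normal subgroup of both $G$ and $\Gamma$. Its additive and multiplicative cosets coincide. The next statement is \cite[Lemma 4.1]{Nas}.

\begin{proposition}\label{conj}
For every $g\in A$ the map $x\mapsto x^g$ is an automorphism of $G$. In particular, characteristic subgroups of $G$ are ideals.
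\end{proposition}

We measure the action of these automorphisms by the maps
\begin{equation}\label{partial}
\partial_gx=\ominus x\oplus x^g=\lambda_x([x,g]_\odot).
\end{equation}
Let $U$ be the subgroup of $G$ generated by all elements
$$a*b=\ominus a\oplus ab\ominus b=\lambda_a(b)\ominus b=\ominus a\oplus\rho_b(a),$$
and let $V$ be the subgroup generated by all elements $\ominus b\oplus ab\ominus a$. Both are ideals (see \cite[Section 2]{Tra}), and
$$ab\equiv a\oplus b\pmod U,\qquad ab\equiv b\oplus a\pmod V.$$
Thus $G/U=\Gamma/U$, while $G/V$ is the group opposite to $\Gamma/V$. Put
$$N=U\oplus V,\qquad I=U\cap V,\qquad Q=G/N=\Gamma/N,$$
where $U\oplus V$ is the set of sums $u\oplus v$. Then $N=G'\oplus U=G'\oplus V$ and $Q$ is abelian. Our starting point is the following result of Trappeniers \cite[Lemma 4.1, Theorem 4.3]{Tra}, which develops a calculation from \cite[Lemma 4.5]{Nas}.

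\begin{proposition}\label{UV}
The subgroups $U$ and $V$ of $G$ commute elementwise. Hence $I$ is central in $N_\oplus$.
\end{proposition}

In an associative ring $W$ we write $[x,y]=xy-yx$ and put $\z_0(W)=0$, $\z_n(W)=\{z\mid [z,W]\subseteq\z_{n-1}(W)\}$. The ring is \textit{Lie nilpotent of class at most $k$} if $\z_k(W)=W$. We identify the adjoint group of a radical ring $R$ with $1+R$. The following theorem is due to Du \cite{Du}. The inclusion $\supseteq$ goes back to Laue \cite{Lau}.

\begin{theorem}\label{du}
If $R$ is a radical ring, then $Z_n(1+R)=1+\z_n(R)$ for all $n$.
\end{theorem}

The next lemma belongs to the same circle of ideas \cite{Du,Lau}.

\begin{lemma}\label{laue}
If $z\in\z_n(W)$, $n\geq1$, and $y,y'\in W$ commute, then $y'[z,y]\in\z_{n-1}(W)$.
\end{lemma}
\pf The case $n=1$ is clear. For $n>1$ and $v\in W$ we have
$$[y'[z,y],v]=[y',[z,yv]]+y[[z,v],y']+[[z,y],vy'].$$
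All three summands lie in $\z_{n-2}(W)$, the middle one by induction.\epf

We need four classical facts about groups.

\begin{proposition}\label{facts}
\begin{enumerate}
\item {\rm\cite{Hal}} A finitely generated module over the integral group ring of a finitely generated nilpotent group is residually finite.
\item {\rm(Mal'cev; see \cite{NeuTay})} For every $k$ there is a semigroup identity which holds in a group if and only if the group is nilpotent of class at most $k$.
\item {\rm(Magnus; see \cite[Section VI.6]{HilSta})} Let $N$ be a normal subgroup of a group $G$, and let $d$ be the universal derivation from $G$ to a $\mathbb Z[G/N]$-module. If $n\in N$ and $d(n)=0$, then $n\in N'$.
\item {\rm(Magnus, Witt; see \cite[Chapter 5]{MKS})} Let $F$ be the free group on $x_1,\dots,x_n$. Then $\bigoplus_m\gamma_m(F)/\gamma_{m+1}(F)$ is the free Lie ring. A word $u$ lies in $\gamma_m(F)$ if and only if the substitution $x_i\mapsto1+X_i$, with non-commuting variables $X_i$, turns $u-1$ into a series without terms of degree less than $m$.
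\end{enumerate}
\end{proposition}

Intersections such as the one in the next lemma are described in \cite{Hur}. We give a short proof of the case we use.

\begin{lemma}\label{free}
Let $F$ be a free group and $m\geq4$. Then $F''\cap\gamma_m(F)$ is the product $P_m$ of the subgroups $[\gamma_i(F),\gamma_j(F)]$ with $i,j\geq2$, $i+j=m$.
\end{lemma}
\pf Since $P_4=F''$, it suffices to show that all maps $P_m/P_{m+1}\to\gamma_m(F)/\gamma_{m+1}(F)$ are injective. Let $L'=\bigoplus_{i\geq2}\gamma_i(F)/\gamma_{i+1}(F)$. Commutation induces an epimorphism $\psi:\Lambda^2L'\to\bigoplus_mP_m/P_{m+1}$. By the Hall--Witt identity, $\psi$ kills the elements $[a,b]\wedge c+[b,c]\wedge a+[c,a]\wedge b$. The Lie ring $L'$ is free \cite{Wit}, so $H_2(L')=0$, that is, these elements span the kernel of the bracket $\Lambda^2L'\to L'$. The bracket is the composition of $\psi$ with the maps in question, so these maps are injective.\epf

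\section{Examples and counterexamples}
The examples of this section show that our results cannot be improved. Example \ref{big} is also used in the proof of the upper bound.

\begin{example}\label{met}{\rm
Let an abelian group $C$ act on an abelian group $M$. The operations
$$(m,u)\oplus(n,v)=(m+un,uv),\qquad (m,u)\odot(n,v)=(m+n,uv)$$
make $M\times C$ a skew brace; this is a case of the exact factorization construction from \cite{SmoVen}. Its multiplicative group is abelian, so it is two-sided, and its additive group is $M\rtimes C$. By Proposition \ref{facts}(3), every free metabelian group embeds in such an additive group.}
\end{example}

\begin{example}\label{big}{\rm
Let $k\geq1$, and let $\Bbbk$ be $\mathbb Q$ or $\mathbb F_p$ with $p>k+2$. Take the free associative $\Bbbk$-algebra on a finite set $X$, $|X|\geq2$, modulo the monomials of degree $k+3$. Let $R_i$ be the span of the monomials of degree at least $i$, let $L$ be the Lie subalgebra generated by $X$, and let $P$ be the group $\exp(L)$. By the Poincar\'e--Birkhoff--Witt theorem there is a degree preserving linear map $\pi:R_1\to L$ which is the identity on $L$ and kills the symmetrized products of two or more elements of $L$. For $u,v\in L$, $r\in R_1$ it satisfies
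\begin{equation}\label{pi}
2\pi(uv)=[u,v],\qquad \pi([r,u])=[\pi(r),u].
\end{equation}
The set $B=P\times P\times(1+R_1)$ with componentwise multiplication and with
$$(a_1,a_2,a_3)\oplus(b_1,b_2,b_3)=(a_1b_1,\ b_2a_2,\ a_3+b_3-1)$$
is a direct product of three two-sided skew braces. Let $B_i$ consist of the elements with all coordinates in $1+R_i$. For $b\in B_i$ let $\tau_i(b)$ be the triple of the components of degree $i$ of its coordinates. Put
\begin{align*}
M_i&=\{b\in B_i\mid \tau_i(b)=(l_1,l_2,r)\text{ with }l_1+l_2=2\pi(r)\},\\
\Delta_i&=\{(g,g,g)\mid g\in P\cap(1+R_i)\},\qquad J_i=\Delta_iM_{i+1}.
\end{align*}
Since $B_{i+1}\leq M_i\leq B_i$, the subgroup $M_i$ is normal in $B_\odot$. So the $J_i$ are subgroups of $B_\odot$, and $J_{i+1}\leq M_{i+1}\leq J_i$. The second equality in (\ref{pi}) shows that $[M_{i+1},J_1]_\odot$ and $[J_i,M_2]_\odot$ lie in $M_{i+2}$. Together with $[\Delta_i,\Delta_1]_\odot\leq\Delta_{i+1}$ this gives
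\begin{equation}\label{Jc}
[J_i,J_1]_\odot\leq J_{i+1}.
\end{equation}
Let $a\in J_i$, $b\in J_1$, with $\tau_i(a)=(u,u,u)$, $\tau_1(b)=(v,v,v)$. Then
\begin{align*}
\lambda_b(a)&=\big(a_1,\ b_2a_2b_2^{-1},\ 1+b_3(a_3-1)\big),&\tau_{i+1}(a^{-1}\lambda_b(a))&=(0,[v,u],vu),\\
\mu_b(a)&=\big(b_1a_1b_1^{-1},\ a_2,\ 1+b_3(a_3-1)\big),&\tau_{i+1}(a^{-1}\mu_b(a))&=([v,u],0,vu).
\end{align*}
By (\ref{pi}), both $\lambda_b(a)$ and $\mu_b(a)$ lie in $aM_{i+1}\subseteq J_i$. In any skew brace $a\oplus b=a\lambda_a^{-1}(b)$, $\ominus a=\lambda_a(a^{-1})$ and $b\oplus a\ominus b=\mu_b\lambda_b^{-1}(a)$. Hence $J_1$ is a two-sided skew brace and every $J_i$ is an ideal of it. We define
$$A(k,\Bbbk)=J_1/J_{k+1}.$$
By (\ref{Jc}) and since $\gamma_k(\Delta_1)\not\leq B_{k+1}$, its multiplicative group is nilpotent of class exactly $k$. By (\ref{partial}) and (\ref{Jc}), it satisfies the identity
\begin{equation}\label{Dex}
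\partial_{g_k}\cdots\partial_{g_1}x=1.
\end{equation}}
\end{example}

Let $F$ be the free group on $X$, and for $x\in X$ put $\hat x=(\exp x,\exp x,\exp x)\in J_1$. For $u\in F$ let $u^+$ and $u^-$ be the values of $u$ at the elements $\exp x$ in $P$ and in the group opposite to $P$. Here and below
$$c(k)=2\lceil k/2\rceil+1$$
is the least odd integer greater than $k$.

\begin{proposition}\label{lower}
\begin{enumerate}
\item Let $\Bbbk=\mathbb Q$ and $u_1,u_2\in F$. If $(u_1^+,u_2^-,1)\in J_{k+1}$, then $u_1,u_2\in\gamma_{k+2}(F)$.
\item Let $u\in F\setminus\gamma_{c(k)+1}(F)$. If $\Bbbk=\mathbb F_p$, assume also that $u$ is a commutator, with any bracketing, of distinct letters. Then the value of $u$ at the elements $\hat x$ in $A(k,\Bbbk)_\oplus$ is nontrivial.
\end{enumerate}
\end{proposition}
\pf Let $u\in\gamma_m(F)\setminus\gamma_{m+1}(F)$, $m\leq k+2$, and let $\bar u\in L$ be the corresponding Lie element of degree $m$. Modulo $R_{m+1}$ we have $u^+\equiv1+\bar u$ and $u^-\equiv1+(-1)^{m-1}\bar u$. Moreover, $\bar u\neq0$ if $\Bbbk=\mathbb Q$ or if $u$ is a commutator of distinct letters.

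1) The three coordinates of an element of $J_{k+1}$ agree modulo $R_{k+2}$. So $u_1^+,u_2^-\in1+R_{k+2}$, and the claim follows.

2) Now $m\leq c(k)$. The value of $u$ in $(J_1)_\oplus$ has the form $(u^+,u^-,b)$. Suppose that it lies in $J_{k+1}$. Then $m\geq k+1\geq2$, so $b=1$, and as in 1) we get $m=k+2$. Hence $k$ is odd, and the value lies in $J_{k+1}\cap B_{k+2}=M_{k+2}$. Its image under $\tau_{k+2}$ is $(\bar u,\bar u,0)$, so $2\bar u=0$, a contradiction.\epf

\begin{example}\label{rank}{\rm
Let $R$ be the radical ring of $2\times2$ matrices over $2\mathbb Z_{(2)}$. Its additive group is torsion-free abelian of rank $4$, and $1+R$ contains the free group generated by $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. So finite generation in Theorem \ref{fg}(1) cannot be replaced by finiteness of the rank. The rings $R/2^nR$ have $4$-generated additive groups, and the derived lengths of their adjoint groups are unbounded because $\bigcap_n2^nR=0$. So the derived length of $A_\odot$ is not bounded in terms of the derived length and the number of generators of $A_\oplus$.}
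\end{example}

\section{Two-sided skew braces}
We first pass from the additive group to the multiplicative one, and then go in the opposite direction.

\subsection{Finitely generated additive group}
A radical ring with finitely generated additive group is nilpotent \cite{Wat}. The additive group of the radical ring $I$ need not be finitely generated when $G$ is, as Example \ref{met} with $G=\mathbb Z\wr\mathbb Z$ shows. Nevertheless the following holds.

\begin{lemma}\label{nilring}
If $A_\oplus$ is finitely generated, then the ring $(I,\oplus,*)$ is nilpotent.
\end{lemma}
\pf The subgroup $N'$ is an ideal, and $R=N/N'$ is a radical ring with multiplication $*$. Conjugation in $G$ makes $R$ a module over the finitely generated commutative ring $K=\mathbb Z[Q]$. Since $Q$ is finitely presented, this module is finitely generated. For $u\in N$ the automorphisms $\lambda_u$, $\rho_u$ of $G$ act trivially on $Q$, so they induce $K$-linear maps of $R$. Therefore $*$ is $K$-bilinear on $R$. The algebra $\widetilde R$ obtained by adjoining a unit to the $K$-algebra $R$ is a finitely generated $K$-module, so it is Noetherian and integral over $K$.

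Let $r\in R$ and $s\in K[r]$. Then $1+sr$ is invertible in $\widetilde R$. Its inverse is integral over $K$, hence is a polynomial in $1+sr$ and lies in $K[r]$. So $r$ belongs to the Jacobson radical of the finitely generated commutative ring $K[r]$, and $r$ is nilpotent by the Nullstellensatz. Thus $R$ is a nil ideal of a Noetherian ring, and it is nilpotent by Levitzki's theorem.

Consequently some power of the ring $I$ lies in $N'$. For $a\in I$, $u\in N$ we have $\lambda_a(u)\equiv u\pmod I$. By Proposition \ref{UV}, $\lambda_a$ fixes every element of $N'$, that is, $a*n=1$ for $n\in N'$. So the next power of $I$ is trivial.\epf

\begin{theorem}\label{fg}
Let $A$ be a two-sided skew brace with finitely generated additive group.
\begin{enumerate}
\item If $A_\oplus$ is solvable, then $A_\odot$ is solvable.
\item If $A_\oplus$ is residually solvable, then $A_\odot$ is residually solvable.
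\item If $A_\oplus$ is residually nilpotent, then $A_\odot$ is residually nilpotent.
\end{enumerate}
\end{theorem}
\pf 1) The group $I_\odot$ is nilpotent by Lemma \ref{nilring}, and $\Gamma/I$ embeds in $\Gamma/U\times\Gamma/V\cong G/U\times G/V$.

2) The terms of the derived series of $G$ are ideals with trivial intersection, and 1) applies to the quotients by them.

3) In the same way it suffices to show that $\Gamma$ is nilpotent when $G$ is nilpotent. This case is considered at the end of \cite[Section 4]{Tra}, and we include an argument for completeness. Let $\Sigma\leq{\rm Aut}(G)$ be generated by all $\lambda_a$ and all maps $x\mapsto x^g$. The radical ring $A/G'$ is nilpotent by \cite{Wat}, and $\Sigma$ acts trivially on the quotients of its consecutive powers. So $\Sigma$ acts nilpotently on the tensor powers of $G/G'$, and hence on each $\gamma_i(G)/\gamma_{i+1}(G)$. Thus the lower central series of $G$ has a finite $\Sigma$-invariant refinement with trivial action on the factors. Its terms are ideals, and they form a central series of $\Gamma$.\epf

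\subsection{Nilpotent multiplicative group}
Let $\mathfrak B_k$ be the variety of two-sided skew braces whose multiplicative group is nilpotent of class at most $k$. We begin with a commutation rule which holds in every two-sided skew brace.

\begin{lemma}\label{second}
If $w\in Z_2(\Gamma)$, then $[s,w]_\odot$ and $[g,h]_\odot$ commute in $G$ for all $s,g,h\in A$.
\end{lemma}
\pf Put $z_x=[x,w]_\odot$ and $\sigma(x)=x^w=z_xx$. The map $x\mapsto z_x$ is a homomorphism $\Gamma\to Z_1(\Gamma)$, and $\sigma\in{\rm Aut}(G)$. For $t\in A$ let $\iota_t$ be the automorphism $n\mapsto\ominus t\oplus n\oplus t$ of $N_\oplus$. It depends only on $t$ modulo $I$, and $\lambda_t=\iota_t\mu_t$ on $N$. For $z\in Z_1(\Gamma)$ a check modulo $U$ and modulo $V$ gives
\begin{equation}\label{cent}
\lambda_z(t)\equiv\mu_z(t)\equiv t,\qquad \lambda_t(z)\equiv z,\qquad zt\equiv z\oplus t\pmod I.
\end{equation}
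Hence on $N$ the maps $\lambda_z$, $\mu_z$ commute with all $\iota_t$, and therefore with all $\lambda_t$, $\mu_t$. Also $\iota_{\sigma(t)}=\iota_t\iota_{z_t}$.

Put $\kappa(g,h)=\ominus hg\oplus gh=\lambda_{hg}([g,h]_\odot)\in N$. Then $\kappa(h,g)=\ominus\kappa(g,h)$, and (\ref{heap}) gives
\begin{align}
\sigma\kappa(g,h)&=\lambda_{z_gz_h}\kappa(g,h),\label{k1}\\
\kappa(g,gh)&=\lambda_g\kappa(g,h),\label{k2}\\
\kappa(g,h\oplus y)&=\iota_{\ominus g\oplus yg}\kappa(g,h)\oplus\kappa(g,y).\label{k3}
\end{align}
Write $\kappa=\kappa(g,h)$. Since $\ominus h\oplus hh\equiv h\pmod I$, equality (\ref{k3}) yields
$$\kappa(g,g\oplus h)=\kappa,\qquad \kappa(g\oplus h,h)=\iota_h\kappa.$$
Applying $\sigma$ to these two equalities and using (\ref{k1}), we obtain
$$\lambda_{z_{g\oplus h}}\kappa=\lambda_{z_h}\kappa,\qquad \lambda_{z_{g\oplus h}}\kappa=\iota_{z_h}\lambda_{z_g}\kappa.$$
Therefore
\begin{equation}\label{k4}
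\mu_{z_h}\kappa=\lambda_{z_g}\kappa
\end{equation}
for all $g,h$. Replace $h$ by $gh$ in (\ref{k4}) and use (\ref{k2}). This gives $\mu_{z_g}\mu_{z_h}\kappa=\lambda_{z_g}\kappa=\mu_{z_h}\kappa$, so $\mu_{z_g}\kappa=\kappa$. By symmetry $\mu_{z_h}\kappa=\kappa$. Now (\ref{k4}) gives $\lambda_{z_g}\kappa=\kappa$, and by symmetry $\lambda_{z_h}\kappa=\kappa$. Thus $\sigma$ fixes all elements $\kappa(g,h)$.

The element $\ominus g\oplus yg$ runs through $A$ together with $y$, so by (\ref{k3}) the automorphism $\sigma$ fixes $\iota_s\kappa$ for every $s\in A$. This means that $\iota_s\iota_{z_s}\kappa=\iota_s\kappa$, so $z_s$ commutes with $\kappa$ in $G$. Applying $\lambda_{hg}^{-1}$ and using (\ref{cent}), we see that $z_s$ commutes with $[g,h]_\odot$.\epf

The next lemma extends Theorem \ref{du} to two-sided skew braces, up to an error in $N'$. The idea of combining Du's theorem with the semigroup identity of Mal'cev is borrowed from ring theory \cite{AmbSys,RilTas}.

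\begin{lemma}\label{ring}
If $A\in\mathfrak B_k$, then $\partial_{g_k}\cdots\partial_{g_1}x\in N'$ for all $x,g_1,\dots,g_k\in A$.
\end{lemma}
\pf \textit{Step 1: an associative algebra.} Let $K=\mathbb Z[Q]$ and let $\varepsilon:A\to Q\subset K$ be the natural map. Let $W$ be the quotient of the group algebra $K[\Gamma]$ by the $K$-span of the elements
$$(a\oplus b)-a-\varepsilon(a)(b-1),\qquad a,b\in A.$$
We denote elements of $A$ and their images in $W$ by the same letters. As a $K$-module, $W$ is the direct sum of $K\cdot1$ and the span of the elements $a-1$, and $a\mapsto a-1$ is the universal derivation from $G$ to a $K$-module. In particular, in $W$ we have
\begin{equation}\label{aff}
a\ominus b\oplus c=a+\varepsilon(a)\varepsilon(b)^{-1}(c-b).
\end{equation}
By (\ref{heap}) and (\ref{aff}) the span which we factored out is a two-sided ideal. So $W$ is a $K$-algebra.

We will prove that $\z_k(W)=W$. This implies the lemma. Indeed, by (\ref{aff}),
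$$\partial_gy-1=\varepsilon(y)^{-1}g^{-1}[y-1,g].$$
By Lemma \ref{laue}, $y-1\in\z_n(W)$ implies $\partial_gy-1\in\z_{n-1}(W)$. Hence the element $\partial_{g_k}\cdots\partial_{g_1}x$ of $N$ equals $1$ in $W$, and it lies in $N'$ by Proposition \ref{facts}(3).

\textit{Step 2: reduction to a finite ring.} Suppose that $\z_k(W)\neq W$. Then there is a finitely generated subgroup $\Gamma_0\leq\Gamma$ such that the subring $W_0$ generated by $\Gamma_0$ and $\varepsilon(\Gamma_0)$ is not Lie nilpotent of class at most $k$. This subring is a cyclic module over $\Gamma_0\times\varepsilon(\Gamma_0)$. By Proposition \ref{facts}(1) its left ideals of finite index intersect trivially, and each of them contains a two-sided ideal of finite index. So we can choose a finite quotient ring $E$ of $W_0$ of least order with $\z_k(E)\neq E$.

The ring $E$ is directly indecomposable, so its center $C$ is local. Let $\m$ be the maximal ideal of $C$, $p$ the characteristic of $C/\m$, and $J$ the Jacobson radical of $E$. Let $T\neq0$ be the ideal generated by the Lie commutators of length $k+1$. Since $\m$ is nilpotent, $\m T\neq T$, and minimality of $E$ gives $\m T=0$. Thus
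\begin{equation}\label{mE}
\m E\subseteq\z_k(E)\cap J.
\end{equation}

Let $A_0$ be the set of $a\in A$ such that $\varepsilon(a)\in\varepsilon(\Gamma_0)$ and the image of $a$ lies in $W_0$. It contains $\Gamma_0$, is a subsemigroup of $\Gamma$, and is a subgroup of $G$ by (\ref{aff}). Its image $S$ in $E$ satisfies the identity from Proposition \ref{facts}(2). Let $R$ be the image in $E$ of the set $\{n-1\mid n\in A_0\cap N\}$, so that $1+R\subseteq S$. By (\ref{aff}), $R$ is an additive subgroup, and for $a\in A_0$, $n\in A_0\cap N$ we have
$$a\oplus n\ominus a=1+\varepsilon(a)(n-1),\quad an\ominus a=1+a(n-1),\quad na\ominus a=1+(n-1)a.$$
So $R$ is an ideal of $E$. If $a,b\in A_0$ and $\varepsilon(a)=\varepsilon(b)$, then $a-b=(a\ominus b)-1\in R$. Applying this to $ab$, $ba$ and $a\oplus b$, we find that $E/R$ is commutative and
\begin{equation}\label{quad}
(a-\varepsilon(a))(b-1)\in R\qquad(a,b\in A_0).
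\end{equation}

\textit{Step 3: $E=C+J$.} If $E$ had a quotient ${\rm M}_n(\mathbb F_q)$ with $n\geq2$, then $R$, and hence $S$, would map onto it. Then ${\rm GL}_n(\mathbb F_q)$ would be nilpotent, which is false. So $E/J$ is a product of fields of characteristic $p$. The image of $\Gamma_0$ in $E$ is a direct product of a $p$-group and a $p'$-group. The first factor lies in $1+J$. The commutator subgroup of the second one lies in the $p$-group $1+J$, so the second factor is abelian and therefore lies in $C$. Hence $E=C+J$, and $E$ is local. By Theorem \ref{du}, we reach a contradiction once we show that $1+J$ has class at most $k$.

\textit{Step 4: the class of $1+J$.} If $R=E$, then $S=E$ and we are done. So let $R\subseteq J$.

Suppose that $\varepsilon(a)-1\notin\m$ for some $a\in\Gamma_0$. Then $a-\varepsilon(a)$ or $a-1$ is invertible. By (\ref{quad}), either $b-1\in R$ for all $b\in\Gamma_0$, or $b-\varepsilon(b)\in R$ for all $b\in\Gamma_0$. In both cases $E=C+R$. So $1+J=(1+\m)(1+R)$ has class at most $k$.

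Suppose now that $\varepsilon(\Gamma_0)\subseteq1+\m$. By (\ref{quad}) with $a=b$, the set $S$ lies in $1+J$, so it is a subgroup of class at most $k$. Since $a\oplus b\equiv a+b-1$ modulo $\m E$ for $a,b\in A_0$, the set $(S-1)+\m E$ is an additive subgroup of $J$. It contains $p\cdot1$, and together with $1$ it generates the additive group of $E$. So it equals $J$, and $1+J=S(1+\m E)$. By (\ref{mE}) and Theorem \ref{du}, $1+\m E\leq Z_k(1+J)$. A group commutator of length $k+1$ depends only on the cosets of its entries modulo $Z_k$. Hence $\gamma_{k+1}(1+J)=\gamma_{k+1}(S)=1$.\epf

To control the error in Lemma \ref{ring} we introduce two filtrations. Let $A\in\mathfrak B_k$, $k\geq2$. For $i\geq1$ consider the ideals
$$N_i=(\gamma_i(G)\oplus U)\cap(\gamma_i(G)\oplus V).$$
Thus $N_1=A$, $N_2=N$, and $N_i=I$ for $i>k$. Working modulo $U$ and modulo $V$, we see that $[N_i,N_j]_\oplus$ and $[N_i,N_j]_\odot$ lie in $N_{i+j}$, and that all $\lambda_a$ act trivially on $N_i/N_{i+1}$. So the two operations agree on $N_i/N_{i+1}$, and
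\begin{equation}\label{lead}
\partial_gx\equiv[x,g]_\odot\pmod{N_{i+2}}\qquad(x\in N_i).
\end{equation}
The additive group $N/I$ is the direct product of $V/I\cong(G/U)'$ and $U/I\cong(G/V)'$. Hence for $i\geq2$ we have $N_i=(N_i\cap V)\oplus(N_i\cap U)$, and these summands map onto $\gamma_i(G/U)$ and $\gamma_i(G/V)$, respectively.

For $m\geq4$ let $H_m$ be the subgroup of $G$ generated by all $[N_i,N_j]_\oplus$ with $i,j\geq2$, $i+j=m$. Then $H_4=N'$, $H_{m+1}\leq H_m\leq N_m$, and $H_{2k+1}=1$ by Proposition \ref{UV}. The additive commutator induces bilinear maps
\begin{equation}\label{bil}
N_i/N_{i+1}\times N_j/N_{j+1}\to H_{i+j}/H_{i+j+1}\qquad(i,j\geq2).
\end{equation}
It follows that both additive and multiplicative conjugations act trivially on $H_m/H_{m+1}$.

Let $F$ be the free group on $x_1,\dots,x_n$ and $\mathbf a=(a_1,\dots,a_n)\in A^n$. Evaluation at $\mathbf a$ in $G/U$ gives a homomorphism $F'\to N/U\cong V/I$. Since $F'$ is free, it lifts to a homomorphism $F'\to V_\oplus$. Since $I$ is central in $V_\oplus$, the restriction of the lift to $F''$ does not depend on the choice of the lift. We denote this restriction by $u\mapsto\theta_V(u;\mathbf a)$. It depends only on $\mathbf a$ modulo $U$. Interchanging $U$ and $V$, we define $\theta_U(u;\mathbf a)\in U$. By uniqueness, $\theta_V$ and $\theta_U$ are compatible with homomorphisms of skew braces and with substitutions of group words for the variables. By Lemma \ref{free}, they map $F''\cap\gamma_m(F)$ into $H_m$.

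\begin{lemma}\label{word}
Let $m\geq4$ and let $t(x_1,\dots,x_n)$ be a word in the skew brace operations. Suppose that in every $A\in\mathfrak B_k$ the values of $t$ lie in $H_m$ and $t(1,x_2,\dots,x_n)=1$. Then there are $u_1,u_2\in F''\cap\gamma_m(F)$ such that
\begin{equation}\label{theta}
t(\mathbf a)=\theta_V(u_1;\mathbf a)\oplus\theta_U(u_2;\mathbf a)
\end{equation}
for all $A\in\mathfrak B_k$ and $\mathbf a\in A^n$. Moreover, if $a_1\in N_s$, then $t(\mathbf a)\in H_{m+s-1}$.
\end{lemma}
\pf Let $A$ be the free skew brace of $\mathfrak B_k$ with basis $\mathbf a$. The entries of $\mathbf a$ generate the groups $G/U$ and $G/V$. So $[N_i\cap V,N_j\cap V]_\oplus=\theta_V([\gamma_i(F),\gamma_j(F)];\mathbf a)$ for $i,j\geq2$, and similarly for $U$. Since $U$ and $V$ commute, (\ref{theta}) holds for some $u_1,u_2\in F''\cap\gamma_m(F)$ in the free skew brace, and hence in all of $\mathfrak B_k$.

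Since $t(1,x_2,\dots,x_n)=1$, we may replace $u_r$ by $u_r\cdot u_r(1,x_2,\dots,x_n)^{-1}$ for $r=1,2$. After this, every monomial of the series $u_r-1$ from Proposition \ref{facts}(4) has degree at least $m$ and contains $X_1$. So for a word $v$ from the $s$-th lower central term of a free group, $u_r(v,x_2,\dots,x_n)$ lies in the $(m+s-1)$-th term. If $a_1\in N_s$, then $a_1$ is congruent modulo $U$ to a value of such a word $v$. Hence $\theta_V(u_1;\mathbf a)\in H_{m+s-1}$. The same argument applies to $\theta_U(u_2;\mathbf a)$.\epf

Fix $g_1,\dots,g_k\in A$. For $S\subseteq\{1,\dots,k\}$ let $D_S$ be the composition of the maps $\partial_{g_i}$, $i\in S$, applied in increasing order of $i$, and let $\bar S$ be the complement of $S$.

\begin{lemma}\label{rel}
Let $A\in\mathfrak B_k$, $k\geq2$, and $x,y\in A$. Then the sum of the elements $[D_Sx,D_{\bar S}y]_\oplus$ over all nonempty proper subsets $S\subset\{1,\dots,k\}$ is trivial in $H_{k+2}/H_{k+3}$.
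\end{lemma}
\pf Put $D=\partial_{g_k}\cdots\partial_{g_1}$. By Lemma \ref{ring}, Lemma \ref{word} applies with $m=4$ to the word $t=Dx$ in the variables $x,g_1,\dots,g_k$. Let $u_1,u_2$ be as in (\ref{theta}). Take Example \ref{big} with $\Bbbk=\mathbb Q$ and with these variables as the set $X$, and evaluate at the corresponding diagonal elements. Projecting to the three factors of $B$, we see that the right side of (\ref{theta}) in $J_1$ is $(u_1^+,u_2^-,1)$. The left side is trivial in $J_1/J_{k+1}$ by (\ref{Dex}). So $u_1,u_2\in\gamma_{k+2}(F)$ by Proposition \ref{lower}(1). Thus Lemma \ref{word} applies with $m=k+2$, and in every $A\in\mathfrak B_k$ we have
\begin{equation}\label{DA}
D(A)\subseteq H_{k+2},\qquad D(N)\subseteq H_{k+3}.
\end{equation}

In the rest of the proof all commutators are additive. Let $a\in N_r$, $b\in N_s$, where $r,s\geq1$, and put $m=r+s$, $\alpha=\partial_ga\in N_{r+1}$, $\beta=\partial_gb\in N_{s+1}$. By Proposition \ref{conj}, $[a,b]^g=[a\oplus\alpha,b\oplus\beta]$. This element is a sum of additive conjugates of $[a,\beta]$, $[a,b]$, $[\alpha,\beta]$, $[\alpha,b]$ by elements of $N$. We have $[\alpha,\beta]\in H_{m+2}$ and $[N_m,N]\leq H_{m+2}$, so
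$$\partial_g[a,b]\equiv[\partial_ga,b]\oplus[a,\partial_gb]\pmod{H_{m+2}}.$$
The equality $\partial_g(u\oplus v)=\ominus v\oplus\partial_gu\oplus v\oplus\partial_gv$ shows that $\partial_g$ is additive on $N_m$ modulo $H_{m+2}$. Also $\partial_gH_l\subseteq H_{l+1}$ for all $l\geq4$. Induction on the number of the maps $\partial_{g_i}$ now gives
$$D[x,y]\equiv\bigoplus_{S\subseteq\{1,\dots,k\}}[D_Sx,D_{\bar S}y]\pmod{H_{k+3}}.$$
By (\ref{DA}), the elements $D[x,y]$, $[Dx,y]$ and $[x,Dy]$ lie in $H_{k+3}$.\epf

\begin{lemma}\label{mixed}
Let $A\in\mathfrak B_k$, $k\geq2$. Then $H_{k+3}=1$, and for $i,j\geq2$ with $i+j=k+2$ the word
$$t_{ij}=\big[[a_1,\dots,a_i]_\odot,[b_1,\dots,b_j]_\odot\big]_\oplus$$
is identically equal to $1$ on $A$.
\end{lemma}
\pf We first show that the values of $t_{ij}$ lie in $H_{k+3}$. The multiplicative commutator makes $\bigoplus_iN_i/N_{i+1}$ a graded Lie ring. Let $\mathcal L=\bigoplus_i\mathcal L_i$ be its subring generated by $\mathcal L_1=A/N$, and note that $\mathcal L_{k+1}=0$. We use ordinary additive notation in $\mathcal L$ and in $H_{k+2}/H_{k+3}$. The maps (\ref{bil}) define an antisymmetric linear map $\omega$ from the component of degree $k+2$ of $\mathcal L\otimes\mathcal L$ to $H_{k+2}/H_{k+3}$. We have to prove that $\omega=0$. Let $\mathcal L$ act on $\mathcal L\otimes\mathcal L$ by $(u\otimes v)g=[u,g]\otimes v+u\otimes[v,g]$. By (\ref{lead}), Lemma \ref{rel} says that
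\begin{equation}\label{om}
\omega\big((x\otimes y)g_1\cdots g_k\big)=0\qquad(x,y,g_1,\dots,g_k\in\mathcal L_1).
\end{equation}

We prove that $\omega(\mathcal L_{k+2-r}\otimes\mathcal L_r)=0$ by induction on $r=2,\dots,k$. The case $r=2$ is Lemma \ref{second}, because $\gamma_{k-1}(\Gamma)\leq Z_2(\Gamma)$. Let $r\geq3$ and $w\in\mathcal L_{k+1-r}$. The element $w$ acts as a linear combination of products of $k+1-r$ elements of $\mathcal L_1$. So by (\ref{om}), $\omega$ vanishes on
$$(x\otimes y)wg_1\cdots g_{r-1}=\big([x,w]\otimes y+x\otimes[y,w]\big)g_1\cdots g_{r-1}.$$
By induction, $\omega$ kills every term of this expression in which one tensor factor has degree less than $r$. What remains is
$$\omega\big([x,w]\otimes[y,g_1,\dots,g_{r-1}]\big)=\omega\big([y,w]\otimes[x,g_1,\dots,g_{r-1}]\big).$$
Put $\varphi(x,y_1,\dots,y_r)=\omega([x,w]\otimes[y_1,\dots,y_r])$. For each $s$ the Lie monomial $[y_1,\dots,y_r]$ is identically equal to an integer combination of left-normed monomials beginning with $y_s$. So $\varphi$ is invariant under the transposition of $x$ and $y_s$ for each $s$, and hence is symmetric in all its arguments. Anticommutativity in $y_1,y_2$ now gives $2\varphi=0$, and the Jacobi identity in $y_1,y_2,y_3$ gives $3\varphi=0$. So $\varphi=0$, and the induction is complete.

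It remains to show that $H_m=H_{m+1}$ for $m\geq k+3$, since $H_{2k+1}=1$. Write $m=k+1+s$ with $s\geq2$, and consider $[N_l,N_j]_\oplus$ with $l,j\geq2$, $l+j=m$. If $j>k$, this subgroup is trivial. Otherwise put $i=k+2-j$, so that $l=i+s-1$. The elements $[a_1,\dots,a_i]_\odot$ with $a_1\in N_s\cap V$ lie in $V$ and generate $\gamma_l(\Gamma/U)$ modulo $\gamma_{l+1}(\Gamma/U)$. The additive commutator of an element of $V$ with an element of $N$ depends only on their images modulo $U$. Hence $[N_l\cap V,N_j\cap V]_\oplus$ is generated modulo $H_{m+1}$ by the values of $t_{ij}$ with $a_1\in N_s\cap V$. By the first part of the proof and Lemma \ref{word}, these values lie in $H_{k+3+s-1}=H_{m+1}$. The same holds with $U$ and $V$ interchanged. So $H_m=H_{m+1}$.\epf

\begin{theorem}\label{main}
Let $k\geq1$ and $c=2\lceil k/2\rceil+1$.
\begin{enumerate}
\item If $A$ is a two-sided skew brace and $A_\odot$ is nilpotent of class at most $k$, then
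$$[\gamma_i(A_\oplus),\gamma_j(A_\oplus)]_\oplus=1\qquad\text{for all } i,j\geq2 \text{ with } i+j>c.$$
\item An element $u$ of a free group $F$ is an identity of $A_\oplus$ for all such $A$ if and only if $u\in F''\cap\gamma_{c+1}(F)$. In other words, these additive groups generate the join of the variety of metabelian groups and the variety of nilpotent groups of class at most $c$.
\end{enumerate}
\end{theorem}
\pf 1) Replacing an odd $k$ by $k+1$ does not change $c$. So we may assume that $k$ is even and $i+j=k+2$. Since $H_{k+3}=1$, the map (\ref{bil}) takes values in the abelian group $H_{k+2}$, and it suffices to show that $[a_1,\dots,a_i]_\oplus$ commutes with $[b_1,\dots,b_j]_\oplus$. Write
$$[a_1,\dots,a_i]_\odot=\alpha_V\oplus\alpha_U,\qquad [b_1,\dots,b_j]_\odot=\beta_V\oplus\beta_U,$$
where $\alpha_V\in N_i\cap V$, $\alpha_U\in N_i\cap U$, $\beta_V\in N_j\cap V$, $\beta_U\in N_j\cap U$. The two operations coincide modulo $U$ and are opposite modulo $V$. Hence
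$$[a_1,\dots,a_i]_\oplus\equiv\alpha_V\oplus(-1)^{i-1}\alpha_U\pmod{N_{i+1}},$$
where the integer multiple is taken in $G$, and similarly for $b_1,\dots,b_j$. By Proposition \ref{UV},
$$\big[[a_1,\dots,a_i]_\oplus,[b_1,\dots,b_j]_\oplus\big]_\oplus=[\alpha_V,\beta_V]_\oplus\oplus(-1)^{i+j}[\alpha_U,\beta_U]_\oplus.$$
Since $i+j$ is even, the right side is the value of $t_{ij}$, which is trivial by Lemma \ref{mixed}.

2) The elements of $F''\cap\gamma_{c+1}(F)$ are identities by 1) and Lemma \ref{free}. Conversely, a common identity lies in $F''$ by Example \ref{met}, and in $\gamma_{c+1}(F)$ by Proposition \ref{lower}(2).\epf

\begin{corollary}\label{length}
Let $A$ be a two-sided skew brace with $A_\odot$ nilpotent of class $k\geq1$. Then $A_\oplus$ has derived length at most $\lceil\log_2(k+2)\rceil$, and its commutator subgroup is nilpotent of class at most $\lceil k/2\rceil$. For every $k$ and every prime $p>k+2$ both bounds are attained by a skew brace of $p$-power order.
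\end{corollary}
\pf Put $e=\lceil k/2\rceil$. By Theorem \ref{main}, $\gamma_{e+1}(G')\leq[\gamma_{2e}(G),G']_\oplus=1$. So the derived length of $G$ is at most
$$\lfloor\log_2e\rfloor+2=\lfloor\log_2(k+1)\rfloor+1=\lceil\log_2(k+2)\rceil.$$
Now take $A=A(k,\mathbb F_p)$ with $|X|=2e$. By Proposition \ref{lower}(2), every additive commutator of distinct elements $\hat x$ is nontrivial. Hence $\gamma_e(G')\neq1$, and the $n$-th derived subgroup of $G$ is nontrivial for $n=\lfloor\log_2e\rfloor+1$.\epf

The bound in Corollary \ref{length} is smaller than the bound $\lfloor\log_2k\rfloor+2$ which follows from \cite{Tra}, except when $k+1$ is a power of $2$. For $k=2^n-1$ the skew brace $A(k,\mathbb F_p)$ above has multiplicative group of derived length $n$ and additive group of derived length $n+1$, so the estimate in \cite[Theorem 4.11]{Tra} is sharp for every $n$. For $k=2$ the corollary says that $A_\oplus$ is metabelian, which was known for abelian $A_\odot$ \cite[Corollary 4.7]{Nas}. Two-sidedness cannot be omitted here, since without it $A_\oplus$ need not be solvable already for $k=2$ \cite{LNG}.

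\end{document}
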